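\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\push}{\emph{push}\xspace}
\newcommand{\pull}{\emph{pull}\xspace}
\newcommand{\pushpull}{\emph{push\&pull}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0pt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Robustness of Randomized Rumour Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an adversary deletes edges of a good expander, leaving every vertex a fraction of at least $1/2+\varepsilon$ of its edges. Daknama, Panagiotou and Reisser proved that this does not change the asymptotic runtime of the broadcast protocol \pull, and that on dense graphs it does not increase the asymptotic runtime of \pushpull without transmission failures. Their argument for \pushpull rests on Szemer\'edi's Regularity Lemma.

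We give a short and elementary proof that treats \push, \pull and \pushpull together. Each vertex is weighted by a power of its degree, the square root in the case of \pushpull, and we show that the number of uninformed vertices divided by the weight of the informed ones contracts in expectation. The proof needs no density assumption, and so it settles a conjecture of the same authors. It also gives the exact worst-case slowdown of each protocol.
\end{abstract}

\section{Introduction}

In randomized rumour spreading, one vertex of a graph $G$ starts with a piece of information, which is then passed along the edges in synchronous rounds. In each round every vertex calls a neighbour, chosen uniformly and independently of everything else. Under \push an informed caller sends the information to the vertex it calls. Under \pull an uninformed caller obtains it from the vertex it calls, if that vertex has it. Under \pushpull (\emph{pp} for short) both happen. Every transmission succeeds independently with a fixed probability $q\in(0,1]$. For $\cP\in\{push,pull,pp\}$ the \emph{runtime} $T_\cP(G,q)$ is the number of rounds until every vertex is informed. Our bounds hold for every choice of the first vertex, so we leave it out of the notation.

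On the complete graph, $T_\cP(K_n,q)=c_\cP(q)\log n+o(\log n)$ with high probability (whp), that is, with probability $1-o(1)$ as $n\to\infty$; see Doerr and Kostrygin~\cite{DK}. The constants are $c_\cP(q)=c_\cP(q,1)$, where for later use we define, for $0<a\le1$,
\begin{equation}\label{eq:constants}
\begin{gathered}
c_{push}(q,a):=\frac1{\log(1+q)}+\frac1{aq},\qquad
c_{pull}(q,a):=\frac1{\log(1+q)}-\frac1{\log(1-q)},\\
c_{pp}(q,a):=\frac1{\log(1+2q)}+\frac1{aq-\log(1-q)}.
\end{gathered}
\end{equation}
For $q=1$ the terms containing $\log(1-q)$ are read as $0$.

\paragraph{Contribution \& Related Work}
Panagiotou, P\'erez-Gim\'enez, Sauerwald and Sun~\cite{PPSS} showed that for $q=1$ the asymptotic runtime of \push is the same on all almost regular graphs with strong spectral expansion. Daknama, Panagiotou and Reisser~\cite{DPR} extended this to all three protocols and all $q$, and asked what happens when an adversary deletes a constant fraction of the edges at each vertex. The setting is as follows.

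\begin{definition}\label{def:expander}
For each $n$ let $G_n$ be a connected graph on $n$ vertices with minimum degree $\delta_n$, maximum degree $\Delta_n$ and adjacency eigenvalues $\mu_1\ge\dots\ge\mu_n$, and put $\lambda_n=\max\{|\mu_2|,|\mu_n|\}$. Then $(G_n)$ is an \emph{expander sequence} if $\Delta_n/\delta_n=1+o(1)$ and $\lambda_n=o(\Delta_n)$. An \emph{$a$-subgraph} of $G_n$ is a spanning subgraph $\tilde G_n$ with $d_{\tilde G_n}(v)\ge a\,d_{G_n}(v)$ for all vertices $v$.
\end{definition}

The main result of~\cite{DPR} says that for $a>1/2$ the passage to an $a$-subgraph slows down neither \pull nor, if $q=1$ and $G_n$ is dense, \pushpull. By contrast, it can slow down \push for every $a<1$. The difficulty is that $\tilde G_n$ need not be almost regular, and the number of informed vertices then need not grow at the right rate in every round. In~\cite{DPR} each protocol has its own analysis. The one for \pushpull takes a Szemer\'edi partition, counts paths to get the information into the parts, derives a linear recursion between the parts, and bounds the largest eigenvalue of a perturbed matrix. We know of no other proof. The later framework of Out, Rivera, Sauerwald and Sylvester~\cite{ORSS} covers all three protocols, but it is developed for regular graphs.

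Our proof rests on two observations.
\begin{itemize}
\item Under \pushpull, an informed vertex $v$ transmits to an uninformed neighbour $u$ an expected number of $q/d(v)+q/d(u)$ times per round. By the inequality of arithmetic and geometric means,
\[
\sum_{u\in N(v)}\sqrt{d(u)}\,\Bigl(\frac q{d(v)}+\frac q{d(u)}\Bigr)\ \ge\ \sum_{u\in N(v)}\frac{2q}{\sqrt{d(v)}}\ =\ 2q\sqrt{d(v)}.
\]
So if each vertex is weighted by the square root of its degree, then the informed weight grows in expectation by a factor of at least $1+2q$, apart from wasted transmissions. This holds however irregular the graph is, and it replaces the Regularity Lemma.
\item By the Cauchy--Schwarz inequality, if the informed weight grows in expectation then its \emph{reciprocal} shrinks in expectation, even when only one vertex is informed. Markov's inequality then suffices for the whole process. We need neither concentration in single rounds nor a separate argument for the start.
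\end{itemize}

Several of the other ingredients are known. Measuring the progress of \pull by the sum of the informed degrees is familiar from conductance bounds~\cite{Gia}, and it is close to the edge count used in~\cite{DPR}. The recursion in~\cite{DPR} is a version of the rates $q/d(v)+q/d(u)$ for the parts of the partition. The vector $(\sqrt{d(v)})_v$ is the usual top eigenvector of the normalized adjacency matrix. Bounding the variance of a round through negative correlation is done in~\cite{DK,ORSS}, and setting aside the vertices with many informed neighbours goes back to~\cite{PPSS}. Lemma~\ref{lem:drift} is a form of multiplicative drift~\cite{DG}, and the proof of Lemma~\ref{lem:graph} uses the eigenvalue argument of Alon and Milman~\cite{AM}. As in~\cite{DPR}, our lower bounds come from vertices that miss all transmissions for a long time. We prove everything that we use.

\subsection{Results}

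The first theorem is the main theorem of Daknama, Panagiotou and Reisser~\cite[Theorem~1.5]{DPR}. They prove part (b) under the additional hypothesis $\delta_n=\Omega(n)$, which we do not need.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon\le1/2$ and $q\in(0,1]$. Let $(G_n)$ be an expander sequence and let $\tilde G_n$ be a $(1/2+\varepsilon)$-subgraph of $G_n$. Then whp
\begin{enumerate}
\item $T_{pull}(\tilde G_n,q)=c_{pull}(q)\log n+o(\log n)$,
\item $T_{pp}(\tilde G_n,1)\le c_{pp}(1)\log n+o(\log n)$.
\end{enumerate}
\end{theorem}

The same proof bounds the time needed to reach almost all vertices. For \push, and for \pushpull on dense graphs, this is~\cite[Theorem~1.7]{DPR}. Part (b) for arbitrary expander sequences is the conjecture stated after that theorem.

\begin{theorem}\label{thm:almost}
In the setting of Theorem~\ref{thm:main}, let $\tilde T_\cP$ be the number of rounds until at most $n/\log n$ vertices of $\tilde G_n$ are uninformed. Then whp
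\begin{enumerate}
\item $\tilde T_\cP=\log_{1+q}n+o(\log n)$ for $\cP\in\{push,pull\}$,
\item $\tilde T_{pp}\le\log_{1+2q}n+o(\log n)$.
\end{enumerate}
\end{theorem}

Finally, we determine how much delay the adversary can cause.

\begin{theorem}\label{thm:worst}
Let $q\in(0,1]$ and $\cP\in\{push,pull,pp\}$, and let $(G_n)$ be an expander sequence.
\begin{enumerate}
\item If $1/2<a\le1$ and $\tilde G_n$ is an $a$-subgraph of $G_n$, then whp $T_\cP(\tilde G_n,q)\le c_\cP(q,a)\log n+o(\log n)$.
\item If $0<a<1$, then there are $a$-subgraphs $H_n$ of $K_n$ with $T_\cP(H_n,q)\ge c_\cP(q,a)\log n-o(\log n)$ whp.
\item Whp $T_\cP(G_n,q)=c_\cP(q)\log n+o(\log n)$.
\end{enumerate}
\end{theorem}

Part (c) is~\cite[Theorem~1.4]{DPR}. Part (b) strengthens the negative result~\cite[Theorem~1.6]{DPR}, see Remark~\ref{rem:compare}. In particular, \pushpull can be slowed down for \emph{all} $q<1$ and $a<1$.

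\paragraph{Outline}
Section~\ref{sec:tools} contains three short lemmas. Subsection~\ref{sec:upper} proves all upper bounds at once, and Subsection~\ref{sec:lower} completes Theorems~\ref{thm:main} and~\ref{thm:almost}. Subsection~\ref{sec:slow} is needed only for the lower bounds in Theorem~\ref{thm:worst}.

\paragraph{Further Notation}
We write $V$ for the vertex set, $a=1/2+\varepsilon$ except in Subsection~\ref{sec:slow}, and $\delta,\Delta,\lambda$ for the parameters of $G_n$. Neighbourhoods $N(v)$, degrees $d(v)$, and the numbers $e(S)$ and $e(S,S')$ of edges inside $S$ and between disjoint sets $S,S'$ refer to the graph on which the protocol runs. We put $d_S(v)=|N(v)\cap S|$. The sets of informed and uninformed vertices after $t$ rounds are $I_t$ and $U_t$, so $|I_0|=1$, and $\E_t$ is the expectation given the first $t$ rounds. Logarithms without a base are natural, $n$ is always sufficiently large, and all $o(1)$ terms are uniform over vertices, rounds and informed sets.

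To treat the protocols together, we let each vertex toss two independent coins in every round. The first says whether a push by this vertex would succeed and has success probability $q_1$. The second does the same for a pull and has success probability $q_2$. The three protocols are the cases $(q_1,q_2)=(q,0)$, $(0,q)$ and $(q,q)$. With
\[
Q:=q_1+q_2\qquad\text{and}\qquad\beta:=(1-q_2)e^{-aq_1},
\]
the constants~\eqref{eq:constants} become $c_\cP(q,a)=1/\log(1+Q)+1/\log(1/\beta)$, where the last term is $0$ if $\beta=0$.

\section{Tools \& Techniques}\label{sec:tools}

\paragraph{Contraction in expectation.}
The first lemma turns a bound for one round into a bound for many rounds.

\begin{lemma}\label{lem:drift}
Let $X_0\ge X_1\ge\dots\ge0$ be random variables, with $X_t$ determined by the first $t$ rounds. Let $0<y<x$ and $0<b<1$, and suppose that $\E_t[X_{t+1}]\le bX_t$ whenever $y<X_t\le x$. Then for all integers $t,s\ge0$,
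\[
P[X_t\le x\text{ and }X_{t+s}>y]\le b^sx/y.
\]
\end{lemma}

\begin{proof}
Let $Z_r=X_r\one[X_r>y]$. On the event $X_t\le x$ we have $\E_r[Z_{r+1}]\le bZ_r$ for all $r\ge t$: if $X_r>y$ this follows from the hypothesis, and otherwise both sides vanish. Hence $\E_t[Z_{t+s}]\le b^sx$ on this event, and Markov's inequality gives the claim.
\end{proof}

The second lemma is a variant of the second moment method. We call events \emph{negatively correlated} if any two of them have covariance at most $0$. This property is preserved when all events are replaced by their complements.

\begin{lemma}\label{lem:reciprocal}
Let $Y=\sum_iw_i\one[A_i]$ be a finite sum, where $0\le w_i\le1$ and the events $A_i$ are negatively correlated. Let $\mu=\E[Y]$. Then for all $W>0$,
\[
\E\Bigl[\frac W{W+Y}\Bigr]\le\Bigl(1+\frac\mu{W+1}\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
We may assume $\mu>0$. The hypotheses give $\E[Y^2]\le\mu^2+\mu$, so by Cauchy--Schwarz
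\[
\E\Bigl[\frac Y{W+Y}\Bigr]\ge\frac{\mu^2}{\E[Y(W+Y)]}\ge\frac\mu{W+1+\mu}.
\]
Subtract both sides from $1$.
\end{proof}

\paragraph{Expander sequences.}
We use the expansion of $G_n$ only through the next lemma. Put $\eta:=1-(\delta-\lambda)/\Delta$, so that $0\le\eta=o(1)$. As $n$ is large, $\eta\le\varepsilon/4$.

\begin{lemma}\label{lem:graph}
In the setting of Theorem~\ref{thm:main}, the graph $\tilde G_n$ satisfies, for all $v\in V$ and $S\subseteq V$,
\begin{enumerate}
\item $\Delta\ge d(v)\ge(a-\eta)\Delta\ge\Delta/2$,
\item $2e(S)\le(|S|/n+\eta)\,\Delta|S|$,
\item $e(S,V\setminus S)\ge(\varepsilon/2)\,\Delta\min\{|S|,n-|S|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\delta\ge(1-\eta)\Delta$. For (b), let $A$ be the adjacency matrix and $L$ the Laplacian of $G_n$. The matrix $L-(\delta\,\mathrm{Id}-A)$ is diagonal and non-negative. By the Courant--Fischer theorem, the second smallest eigenvalue of $L$ is therefore at least $\delta-\mu_2\ge(1-\eta)\Delta$. The smallest eigenvalue is $0$ and belongs to the constant vector $\one$, which is orthogonal to $z=\one_S-(|S|/n)\one$. Thus
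\[
e_{G_n}(S,V\setminus S)=z^TLz\ge(1-\eta)\Delta\|z\|^2=(1-\eta)(1-|S|/n)\,\Delta|S|.
\]
Now (b) follows from $2e(S)\le2e_{G_n}(S)\le\Delta|S|-e_{G_n}(S,V\setminus S)$. For (c) we may assume $|S|\le n/2$. Then (a) and (b) give $e(S,V\setminus S)=\sum_{v\in S}d(v)-2e(S)\ge(\varepsilon-2\eta)\Delta|S|$.
\end{proof}

\section{Proofs}

\subsection{Proof of the upper bounds --- one potential for all protocols}\label{sec:upper}

Consider the setting of Theorem~\ref{thm:main}. We define weights and a potential by
\[
\theta:=\frac{q_2}Q,\qquad w(v):=\Bigl(\frac{d(v)}\Delta\Bigr)^\theta\in[1/2,1],\qquad w(S):=\sum_{v\in S}w(v),\qquad X_t:=\frac{|U_t|}{w(I_t)}.
\]
Thus $\theta$ is $0$ for \push, $1$ for \pull and $1/2$ for \pushpull. The weighted inequality of arithmetic and geometric means gives $q_1/d(v)+q_2/d(u)\ge Q\,d(v)^{\theta-1}d(u)^{-\theta}$, that is,
\begin{equation}\label{eq:amgm}
w(u)\Bigl(\frac{q_1}{d(v)}+\frac{q_2}{d(u)}\Bigr)\ge Q\,\frac{w(v)}{d(v)}\qquad\text{for all }u,v\in V,
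\end{equation}
with equality for \push and \pull. The sequence $(X_t)$ is non-increasing, and we now bound its expected decrease.

\begin{lemma}\label{lem:round}
For every $t\ge0$ the following statements hold.
\begin{enumerate}
\item $\E_t[X_{t+1}]\le(1+q\varepsilon/40)^{-1}X_t$.
\item If $2\log n<X_t\le n/\log n$, then $\E_t[X_{t+1}]\le(1+Q-o(1))^{-1}X_t$.
\item If $X_t\le1/\log n$, then $\E_t[X_{t+1}]\le(\beta+o(1))X_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the first $t$ rounds, and write $I=I_t$, $U=U_t$ and $W=w(I)$. The probability $p_u$ that $u\in U$ becomes informed in the next round is given by
\begin{equation}\label{eq:pu}
1-p_u=\Bigl(1-q_2\frac{d_I(u)}{d(u)}\Bigr)\prod_{v\in N(u)\cap I}\Bigl(1-\frac{q_1}{d(v)}\Bigr).
\end{equation}
The probability that two vertices of $U$ both stay uninformed is the product of their expressions~\eqref{eq:pu}, except that a common informed neighbour $v$ contributes $1-2q_1/d(v)$ in place of the larger $(1-q_1/d(v))^2$. So the events $\{u\in I_{t+1}\}$, $u\in U$, are negatively correlated. Let $\mu=\sum_{u\in U}w(u)p_u$ be the expected gain in weight. Since $X_{t+1}$ is at most both $|U|/w(I_{t+1})$ and $|U_{t+1}|/W$, Lemma~\ref{lem:reciprocal} and linearity of expectation give
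\begin{equation}\label{eq:two}
\E_t[X_{t+1}]\le X_t\Bigl(1+\frac\mu{W+1}\Bigr)^{-1}
\qquad\text{and}\qquad
\E_t[X_{t+1}]\le\frac1W\sum_{u\in U}(1-p_u).
\end{equation}
The expected number of successful transmissions to $u\in U$ is
\[
m_u:=\sum_{v\in N(u)\cap I}\Bigl(\frac{q_1}{d(v)}+\frac{q_2}{d(u)}\Bigr).
\]
By~\eqref{eq:pu} we have $1-p_u\le e^{-m_u}\le1/(1+m_u)$. Together with the union bound and Lemma~\ref{lem:graph}(a), this yields
\begin{equation}\label{eq:mu}
\frac{m_u}{1+m_u}\le p_u\le m_u
\qquad\text{and}\qquad
q\,\frac{d_I(u)}\Delta\le m_u\le4\,\frac{d_I(u)}\Delta\le4.
\end{equation}
Finally, let $\gamma:=(\eta+1/\log n)^{1/3}=o(1)$.

\smallskip
(a) By~\eqref{eq:mu} and Lemma~\ref{lem:graph}(c),
\[
\sum_{u\in U}p_u\ge\frac{q\,e(I,U)}{5\Delta}\ge\frac{q\varepsilon}{10}\min\{|I|,|U|\}.
\]
If $|I|\le|U|$, then $\mu\ge q\varepsilon|I|/20$ and $W+1\le2|I|$, and the first bound in~\eqref{eq:two} gives the claim. Otherwise the second bound gives $\E_t[X_{t+1}]\le(1-q\varepsilon/10)X_t$, which also suffices.

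\smallskip
(b) Since $|I|/2\le W\le|I|$, the hypothesis implies $(\log n)/2\le|I|\le n/\log n$. Let
\[
B:=I\cup\{u\in U:d_I(u)>\gamma\Delta\}.
\]
At most $\Delta|I|$ edges leave $I$, so $|B|\le|I|+|I|/\gamma\le2|I|/\gamma\le2\gamma^2n$. Lemma~\ref{lem:graph}(b) gives $2e(B)\le3\gamma^2\Delta|B|\le6\gamma\Delta|I|$. Every $u\notin B$ has $m_u\le4\gamma$ and hence $p_u\ge m_u/(1+4\gamma)$. Summing~\eqref{eq:amgm} over the edges from $I$ to $V\setminus B$, we obtain
\[
(1+4\gamma)\mu\ \ge\ \sum_{u\notin B}w(u)m_u\ \ge\ Q\sum_{v\in I}w(v)\Bigl(1-\frac{d_B(v)}{d(v)}\Bigr)\ \ge\ Q\Bigl(W-\frac{2e(B)}{\Delta/2}\Bigr)\ \ge\ Q(1-24\gamma)W.
\]
As $W\ge(\log n)/4$, it follows that $\mu/(W+1)\ge Q-o(1)$. Now apply the first bound in~\eqref{eq:two}.

\smallskip
(c) Here $|U|\le n/\log n$. For $u\in U$ put $f_u=d_U(u)/d(u)$. Lemma~\ref{lem:graph}(a),(b) give $d_I(u)/\Delta\ge a-\eta-f_u$ and $\sum_{u\in U}f_u\le4e(U)/\Delta\le2\gamma^3|U|$. The first factor in~\eqref{eq:pu} is at most $1-q_2+f_u$. Since $e^{-x}$ is decreasing and $1$-Lipschitz for $x\ge0$, the remaining product is at most
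\[
e^{-q_1d_I(u)/\Delta}\le\min\{1,\ e^{-aq_1}+\eta+f_u\}.
\]
Hence $1-p_u\le\beta+\eta+2f_u$, and the second bound in~\eqref{eq:two} gives $\E_t[X_{t+1}]\le(\beta+5\gamma^3)X_t$.
\end{proof}

We follow $X_t$ down through the levels
\[
x_0=2n,\qquad x_1=\frac n{\log n},\qquad x_2=2\log n,\qquad x_3=\frac1{\log n},\qquad x_4=\frac1n.
\]
Note that $X_0\le x_0$. By Lemma~\ref{lem:round}, we have $\E_t[X_{t+1}]\le b_iX_t$ whenever $x_i<X_t\le x_{i-1}$, where $b_1,\dots,b_4\in(0,1)$ satisfy
\[
b_1=b_3=(1+q\varepsilon/40)^{-1},\qquad b_2=(1+Q-o(1))^{-1},\qquad b_4=\beta+o(1).
\]
Let $s_i$ be the least integer with $b_i^{s_i}x_{i-1}/x_i\le1/\log n$. Then
\[
s_1,s_3=O(\log\log n),\qquad s_2=\frac{\log n}{\log(1+Q)}+o(\log n),\qquad s_4=\frac{\log n}{\log(1/\beta)}+o(\log n),
\]
where the last formula means $s_4=o(\log n)$ if $\beta=0$. By Lemma~\ref{lem:drift} and a union bound, with probability at least $1-4/\log n$ we have $X_{s_1+\dots+s_i}\le x_i$ for $i=1,\dots,4$.

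If $X_t\le x_3$, then $|U_t|\le n/\log n$. This proves the upper bounds in Theorem~\ref{thm:almost}. If $X_t\le x_4$, then $|U_t|\le|I_t|/n$, which forces $U_t=\emptyset$. This proves Theorem~\ref{thm:worst}(a). It also proves the upper bounds in Theorem~\ref{thm:main}, because $c_{pull}(q,a)$ and $c_{pp}(1,a)$ do not depend on $a$.\qed

\subsection{Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:almost} --- edge deletions do not speed up \pull}\label{sec:lower}

For \push and \pull, \eqref{eq:amgm} is an equality and $Q=q$. Using $p_u\le m_u$ we get $\E_t[w(I_{t+1})]\le(1+q)w(I_t)$, and so $\E[|I_t|]\le2(1+q)^t$. By Markov's inequality, at time $t=\lfloor\log_{1+q}(n/\log n)\rfloor$ whp at least $n/2$ vertices are uninformed. This completes the proof of Theorem~\ref{thm:almost}, and that of Theorem~\ref{thm:main} for $q=1$.

Now consider \pull with $q<1$, and let $s=\lfloor\log_{1/(1-q)}(n/\log n)\rfloor$. Independently for each vertex of $U_t$, all its pulls in the next $s$ rounds fail with probability $(1-q)^s\ge(\log n)/n$. If $|U_t|\ge n/2$, then the probability that this happens to no vertex of $U_t$ is at most $n^{-1/2}$. So whp $T_{pull}(\tilde G_n,q)>t+s=c_{pull}(q)\log n-o(\log n)$. Theorem~\ref{thm:main} is proved.\qed

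\subsection{Proof of Theorem~\ref{thm:worst}(b),(c) --- the upper bounds are attained}\label{sec:slow}

In this subsection $0<a\le1$. Both parts follow from one lemma about $\sigma(v):=\sum_{u\in N(v)}1/d(u)$, the expected number of calls that $v$ receives in a round.

\begin{lemma}\label{lem:lower}
Let $H_n$ be graphs on $n$ vertices whose minimum degree tends to infinity. Suppose that $\sigma\le1+o(1)$ on all of $V$, and that $\sigma\le a+o(1)$ on a set $R$ of at least $n/\log n$ vertices. Then whp $T_\cP(H_n,q)\ge c_\cP(q,a)\log n-o(\log n)$.
\end{lemma}

\begin{proof}
By the union bound, the expected number of vertices that become informed in round $t+1$, given $I_t$, is at most $\sum_{v\in I_t}(q_1+q_2\sigma(v))\le(Q+o(1))|I_t|$. By Markov's inequality there is thus a time $t=\log_{1+Q}n-o(\log n)$ at which whp $|I_t|\le n/(2\log n)$. If $\beta=0$ we are done. Otherwise, condition on such a set $I_t$.

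Call a vertex $u$ \emph{quiet} in a round if its pull coin fails and no neighbour, informed or not, calls $u$ with a successful push coin. An uninformed vertex stays uninformed while it is quiet. A vertex $u\in R$ is quiet with probability
\[
(1-q_2)\prod_{v\in N(u)}\Bigl(1-\frac{q_1}{d(v)}\Bigr)=(1-q_2)e^{-(1+o(1))q_1\sigma(u)}\ge\beta',
\]
for some $\beta'=\beta-o(1)$. These events are negatively correlated, by the comparison made after~\eqref{eq:pu}. As the rounds are independent, so are the events of being quiet in all of the next $s:=\lfloor\log_{1/\beta'}(n/\log^2n)\rfloor$ rounds. The number $Y$ of vertices in $R\setminus I_t$ that are quiet in all these rounds has mean at least $(\log n)/2$. Lemma~\ref{lem:reciprocal} with $W=1$ gives $P[Y=0]\le\E[1/(1+Y)]=o(1)$. So whp $T_\cP(H_n,q)>t+s=c_\cP(q,a)\log n-o(\log n)$.
\end{proof}

For part (b), choose disjoint vertex sets $R$ and $C$ in $K_n$ with $|R|=\lceil n/\log n\rceil$ and $|C|=\lfloor(1-a)(n-1)\rfloor$, and obtain $H_n$ by deleting all edges between them. This is an $a$-subgraph of $K_n$. The vertices in $R$ have degree $an+O(1)$, and all others have degree $n-o(n)$. Since $|R|=o(n)$, we get $\sigma(v)=d(v)/n+o(1)$ for all $v$, and Lemma~\ref{lem:lower} applies.

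For part (c), the upper bound is part (a) with $a=1$. Lemma~\ref{lem:graph}(b), applied in $G_n$ to the two ends of an edge, shows that $\Delta\ge1/(2/n+\eta)\to\infty$. Moreover $\sigma\le\Delta/\delta=1+o(1)$ in $G_n$. So Lemma~\ref{lem:lower} applies with $R=V$ and $a=1$.\qed

\begin{remark}\label{rem:compare}
Write $\kappa=1-a$. The increases of the leading constant stated in~\cite[Theorem~1.6]{DPR} are $\kappa/(2q)$ for \push and $(\kappa/q)(1/8-q^4/5)$ for \pushpull. Those in Theorem~\ref{thm:worst}(b) are at least $\kappa/q$ and $(\kappa/q)h(q)^{-2}$ respectively, where $h(q)=1-q^{-1}\log(1-q)$ and $h(1)=\infty$. The function $h$ is increasing, with $h(0.7)^{-2}>1/8$ and $h(0.9)^{-2}>0.078$. On the other hand, $1/8-q^4/5$ is below $0.077$ for $q\ge0.7$ and negative for $q\ge0.9$. Hence Theorem~\ref{thm:worst}(b) implies both bounds.
\end{remark}

\end{document}
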